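\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Janzer--Sudakov theorem on regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer and Sudakov settled a 1975 problem of Erd\H os and Sauer by showing that average degree $C_k\log\log\Delta$ forces a $k$-regular subgraph in a graph of maximum degree $\Delta$. We give a short, elementary proof of their theorem. It consists of one count of hypergraph matchings and two greedy selections, together with the classical algebraic argument of Alon, Friedland and Kalai. For fixed $k$ and large $\Delta$, it also gives the optimal order $C_k=O(k^2)$.
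\end{abstract}

\section{Introduction}

How large can the average degree of an $n$-vertex graph be if none of its subgraphs is $k$-regular? Erd\H os and Sauer \cite{Erd75} raised this question in 1975. Ten years later Pyber \cite{Pyb85} obtained the upper bound $O_k(\log n)$, building on an algebraic method of Alon, Friedland and Kalai \cite{AFK84}. Pyber, R\"odl and Szemer\'edi \cite{PRSz95} sharpened this to $O_k(\log\Delta)$ for graphs of maximum degree $\Delta$. They also showed that the answer is unbounded.

\begin{theorem}[Pyber--R\"odl--Szemer\'edi \cite{PRSz95}]
There are $n$-vertex graphs of average degree $\Omega(\log\log n)$ in which no subgraph is $k$-regular with $k\geq 3$.
\end{theorem}

\noindent
The matching upper bound was found by Janzer and Sudakov in 2022.

\begin{theorem}[Janzer--Sudakov \cite{JS23}] \label{thm:JS}
For each positive integer $k$ there is $C=C(k)$ with the following property. If $\Delta\geq 3$ and a graph $G$ has maximum degree at most $\Delta$ and average degree at least $C\log\log\Delta$, then $G$ has a $k$-regular subgraph. In particular, average degree $C\log\log n$ suffices in a graph on $n\geq 3$ vertices.
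\end{theorem}

Their proof sorts the vertices into classes by degree, removes large codegrees, iterates a random regularization lemma, and finishes with the $O_k(\log\Delta)$ bound. A second proof of the $n$-vertex statement is due to Chakraborti, Janzer, Methuku and Montgomery \cite{CJMM}, who obtained the bound $O(k^2\log\log n)$ and showed that it is tight when $n$ is large in terms of $k$. They keep the degree classes. The high-degree classes are treated by counting hypergraph matchings and applying the improved sunflower bounds that originate with Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. The low degrees need a separate regularization argument.

The proof in this paper uses no degree classes, codegree estimates, regularization lemmas or sunflower theorems, and it does not use the $O_k(\log \Delta)$ bound. The only results we quote are Chevalley's theorem, K\H onig's edge-colouring theorem and Bertrand's postulate. We prove the following slightly more precise statement.

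\begin{theorem} \label{thm:main}
For each positive integer $k$ there is $C_0=C_0(k)$ with the following property. If $\Delta\geq 3$ and a graph $G$ has maximum degree at most $\Delta$ and no $k$-regular subgraph, then the average degree of $G$ is less than $128k^2\log\log\Delta+C_0$.
\end{theorem}

\noindent
Since $\log\log 3>1/2$, Theorem \ref{thm:JS} follows with $C=128k^2+2C_0$.

Several ingredients come from earlier work. Counting matchings and grouping them by vertex set is an established way to find regular subhypergraphs \cite{MV09,Kim16,JST}, and its application to the neighbourhoods in a bipartite graph is from \cite{CJMM}. Passing to a family in which no element is popular is the usual first step of sunflower arguments \cite{ALWZ}. Wang and Yu \cite[Lemma 3.2]{WY} recently combined this step with the same count of matchings, in a paper on edge-disjoint cycles that uses Theorem \ref{thm:JS} as an input. Their lemma is the closest precursor of our Lemma \ref{lem:key}.

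The simplification comes from two further observations. First, the algebraic method only needs matchings that are \emph{nearly} edge-disjoint, and independent random choices supply these. Second, a greedy selection makes a bipartite graph polynomially more unbalanced at a constant cost in degree. This replaces both the degree classes and the separate treatment of low degrees.

\medskip

Section \ref{sec:overview} outlines the argument and Section \ref{sec:prelim} recalls the algebraic step. We count matchings in Section \ref{sec:key} and deduce Theorem \ref{thm:main} in Section \ref{sec:complete}. Section \ref{sec:remarks}, which is not needed for the proof, concerns almost-regular subgraphs.

\textbf{Notation.} All logarithms have base two, and regular subgraphs are required to be non-empty. Graphs are simple. Hypergraphs may have repeated edges, and different copies count as different edges. We write $e(H)$ for the number of edges of $H$. A \emph{matching} is a set of pairwise disjoint edges.

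\section{An overview of the proof} \label{sec:overview}

For a suitable $r<4k$, it is enough to find a bipartite subgraph with maximum degree at most $r$ and average degree greater than $r-1$. Suppose that there is none.

Take vertex sets $A$ and $B$ such that $\lambda=|B|/|A|$ is large and every vertex of $B$ has many neighbours in $A$. Let the vertices of $B$ take turns to select $r$ neighbours each, with no vertex of $A$ selected more than $D\approx r\lambda^{1+1/(2r)}$ times. The key lemma shows that only $O_r(D^{1-1/r}|A|)$ vertices can succeed, which is at most half of $B$. A vertex that fails has almost all its neighbours among the vertices selected $D$ times, and there are few of those.

We therefore replace $B$ by the vertices that failed and $A$ by the vertices selected $D$ times. The ratio grows to at least $\lambda^{1+1/(2r)}$, while each degree in $B$ drops by less than $r$. After $O(r\log\log\Delta)$ rounds the ratio exceeds $\Delta$, so some vertex of $B$ has lost all its neighbours. Its degree was thus $O(r^2\log\log\Delta)$. A similar greedy selection, with edges in place of $r$-sets, provides the initial $A$ and $B$.

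\section{Preliminaries} \label{sec:prelim}

From now on, $r\geq 3$ is an integer.

\begin{definition}
A hypergraph, and in particular a graph, is \emph{$r$-thin} if each of its subhypergraphs with maximum degree at most $r$ has average degree at most $r-1$.
\end{definition}

The next lemma is due to Alon, Friedland and Kalai \cite{AFK84}. We include its proof, which rests on Chevalley's theorem: if some polynomials over $\mathbb{F}_p$ vanish at the origin, and the sum of their degrees is less than the number of variables, then they have another common zero.

\begin{lemma} \label{lem:AFK}
Let $p\geq k$ be a prime. Then every bipartite graph without a $k$-regular subgraph is $(2p-1)$-thin.
\end{lemma}

\begin{proof}
Suppose that a subgraph $F$ has maximum degree at most $2p-1$ and more than $(p-1)|V(F)|$ edges. Take a variable $x_f$ for each edge $f$ of $F$. By Chevalley's theorem, the equations $\sum_{f\ni v}x_f^{p-1}=0$, for $v\in V(F)$, have a non-zero solution over $\mathbb{F}_p$. The edges with $x_f\neq 0$ form a graph whose degrees are multiples of $p$ and less than $2p$, so it is $p$-regular. Being bipartite, it splits into $p$ perfect matchings by K\H onig's theorem. Any $k$ of them form a $k$-regular subgraph, a contradiction.
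\end{proof}

\section{The key lemma} \label{sec:key}

In a thin hypergraph, the average degree is polynomially smaller than the maximum degree.

\begin{lemma} \label{lem:key}
Let $s\geq 2$ and $D\geq 1$. If $H$ is an $r$-thin $s$-uniform hypergraph with $n$ vertices and maximum degree at most $D$, then $e(H)\leq 6rD^{1-1/s}n$.
\end{lemma}

\begin{proof}
For $S\subset V(H)$, let $\mu(S)$ be the number of matchings that cover exactly the vertices of $S$.

\medskip

\noindent\emph{Claim.} If $|S|=st$, then $\mu(S)\leq r^{2t}$.

\medskip

\noindent\emph{Proof of Claim.} We use induction on $t$, starting from $\mu(\emptyset)=1$. Suppose that $t\geq 1$ and $\mu(S)>r^{2t}$. Choose $M_1,\dots,M_r$ independently and uniformly from the matchings counted by $\mu(S)$. For each edge $f\subset S$, the induction hypothesis gives
$$\mathbb{P}(f\in M_i)=\frac{\mu(S\setminus f)}{\mu(S)}<\frac{1}{r^2}.$$
Hence $\mathbb{E}|M_i\cap M_j|\leq t/r^2$ for $i\neq j$, and so
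$$\mathbb{E}|M_1\cup\dots\cup M_r|\geq rt-\binom{r}{2}\frac{t}{r^2}>(r-1)t.$$
For some outcome, the union is therefore a hypergraph on $S$ with maximum degree at most $r$ and average degree greater than $r-1$. This is impossible, as $H$ is $r$-thin. $\Box$

\medskip

We may assume that $m=e(H)$ is positive. Let $t=\lceil m/(2sD)\rceil$. Any $t-1$ or fewer edges meet at most $(t-1)sD<m/2$ edges of $H$. Choosing edges one by one, we find at least $(m/2)^t/t!\geq (m/2t)^t$ matchings of size $t$. Comparing this with the Claim gives
$$\left(\frac{m}{2t}\right)^t\leq \binom{n}{st}r^{2t}\leq \left(\frac{3n}{st}\right)^{st}r^{2t},$$
that is, $m\leq 2tr^2(3n/st)^s$. Since also $m\leq 2sDt$, we obtain
$$m^s\leq 2tr^2\left(\frac{3n}{st}\right)^s(2sDt)^{s-1}=\frac{r^2}{s}(6n)^sD^{s-1}\leq (6rn)^sD^{s-1}. \qedhere$$
\end{proof}

\section{Completing the proof} \label{sec:complete}

\begin{definition}
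A \emph{$(\lambda,d)$-pair} in a graph consists of disjoint vertex sets $A$ and $B\neq\emptyset$ such that $|B|\geq\lambda|A|$ and every vertex of $B$ has at least $d$ neighbours in $A$.
\end{definition}

If $d>0$ and the graph has maximum degree at most $\Delta$, then $|B|\leq\Delta|A|$. In such a graph, therefore,
\begin{equation} \label{eqn:stop}
\text{a $(\lambda,d)$-pair with $\lambda>\Delta$ must have $d\leq 0$.}
\end{equation}
We first use the key lemma with $s=2$ to find a pair whose ratio is a large constant.

\begin{lemma} \label{lem:start}
Let $\lambda$ be a positive integer and let $D=(24r\lambda)^2$. Then every $r$-thin graph $G$ with minimum degree $\delta$ has a $(\lambda,\delta-D)$-pair.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$ and let $F$ be an edge-maximal spanning subgraph of $G$ with maximum degree at most $D$. Let $A$ be the set of vertices of degree $D$ in $F$, and let $B=V(G)\setminus A$. By maximality, all edges of $G$ inside $B$ belong to $F$. So each vertex of $B$ has at least $\delta-D$ neighbours in $A$. Lemma \ref{lem:key} gives $D|A|\leq 2e(F)\leq 12r\sqrt{D}\,n$. Thus $|A|\leq n/(2\lambda)$, and $|B|\geq n/2\geq\lambda|A|$.
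\end{proof}

Next we use the key lemma with $s=r$ to increase the ratio. Put $\lambda_0=(24r^2)^{2r}$.

\begin{lemma} \label{lem:step}
Let $\lambda\geq\lambda_0$ and $\lambda'=\lambda^{1+1/(2r)}$. If an $r$-thin graph $G$ has a $(\lambda,d)$-pair, then it has a $(\lambda',d-r)$-pair.
\end{lemma}

\begin{proof}
Let $(A,B)$ be the given pair and let $D=\lceil r\lambda'\rceil$. Choose a maximal family of $r$-element sets $f_v\subset A$, indexed by distinct vertices $v\in B$, such that $f_v$ consists of neighbours of $v$ and no vertex lies in more than $D$ of the sets. Let $B_0$ be the set of indices used and put $B'=B\setminus B_0$. Let $A'$ be the set of vertices that lie in exactly $D$ of the sets. By maximality, each vertex of $B'$ has fewer than $r$ neighbours in $A\setminus A'$. Also $D|A'|\leq r|B_0|$, so $\lambda'|A'|\leq|B_0|$. Hence $(A',B')$ is a $(\lambda',d-r)$-pair provided that $|B_0|\leq|B|/2$.

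To check this inequality, let $H$ be the hypergraph on $A$ with edges $f_v$, $v\in B_0$. Then $H$ is $r$-thin. Indeed, suppose that a subhypergraph had maximum degree at most $r$ and average degree greater than $r-1$. Joining $v$ to the vertices of $f_v$, for each of its edges $f_v$, would give a subgraph of $G$ with the same two properties, since each such $v$ gets degree $r$.

As $D\leq 2r\lambda'$, we have $D^{1-1/r}\leq 2r\lambda^{1-1/(2r)}$. Lemma \ref{lem:key} now yields
$$|B_0|=e(H)\leq 6rD^{1-1/r}|A|\leq 12r^2\lambda^{-1/(2r)}|B|\leq |B|/2. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a prime $p$ with $k\leq p\leq 2k$ and let $r=2p-1<4k$. Let $d$ be the average degree of $G$. Taking a largest cut and then repeatedly deleting vertices of degree less than $d/4$, we get a bipartite subgraph $G'$ with minimum degree $\delta\geq d/4$. It is $r$-thin by Lemma \ref{lem:AFK}. By Lemma \ref{lem:start}, it has a $(\lambda_0,\delta-D_0)$-pair, where $D_0=(24r\lambda_0)^2$.

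Apply Lemma \ref{lem:step} $\ell=2r\lceil\log\log\Delta\rceil$ times. Since $(1+\frac{1}{2r})^{2r}\geq 2$, we arrive at a $(\lambda,\delta-D_0-r\ell)$-pair with $\lambda\geq\lambda_0^{\log\Delta}>\Delta$. By (\ref{eqn:stop}), $\delta\leq D_0+r\ell$. Therefore
$$d\leq 4r\ell+4D_0<128k^2\log\log\Delta+8r^2+4D_0,$$
and we may take $C_0=8r^2+4D_0$.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

Our constant $C_0$ is of size $k^{O(k)}$, so Theorem \ref{thm:main} is weaker than the results of \cite{CJMM} when $k$ grows quickly with $\Delta$. This term comes only from Lemma \ref{lem:start}. It can be avoided if an almost-regular subgraph is all that is wanted. The resulting theorem strengthens \cite[Theorem 5.3]{JS23}, on which the applications to almost-regular subgraphs in that paper are based. With $n$ in place of $\Delta$, it follows from \cite{CJMM}.

\begin{theorem} \label{thm:almost}
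There is an absolute constant $C$ such that, for all integers $r,\Delta\geq 3$, every graph with maximum degree at most $\Delta$ and average degree at least $Cr^2\log\log\Delta$ has a subgraph whose degrees all lie between $r/18$ and $r$.
\end{theorem}

\begin{proof}
Let $G$ have maximum degree at most $\Delta$ and no such subgraph. Then each subgraph of maximum degree at most $r$ has average degree less than $r/9$, since otherwise we could repeatedly delete vertices of degree less than $r/18$. In particular, $G$ is $r$-thin.

We claim that, for any $\lambda\geq 1$, a $(\lambda,d)$-pair $(A,B)$ yields a $(2\lambda,d-r)$-pair. This is in the spirit of the $O_k(\log\Delta)$ bound in \cite{PRSz95}. Follow the first paragraph of the proof of Lemma \ref{lem:step} with $\lambda'=2\lambda$. It again suffices to show that $|B_0|\leq|B|/2$.

Suppose not, so that $|A|<2|B_0|/\lambda$. Keep each $v\in B_0$ independently with probability $q=1/(4\lambda)$, and join each kept $v$ to the vertices of $f_v$. Then delete all edges at vertices of $A$ whose degree exceeds $r$. Given that $v$ is kept, a vertex $u\in f_v$ receives at most $(D-1)q\leq r/2$ other edges in expectation. By Markov's inequality, $uv$ survives with conditional probability at least $1/2$. So the expected number of edges is at least $rq|B_0|/2$, while the expected number of vertices is $|A|+q|B_0|<9q|B_0|$. Some outcome therefore has maximum degree at most $r$ and average degree greater than $r/9$. This contradiction proves the claim.

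If $G$ has average degree $d$, then a bipartite subgraph of minimum degree at least $d/4$ gives a $(1,d/4)$-pair. Apply the claim $j=\lceil\log\min(\lambda_0,2\Delta)\rceil$ times. If the ratio does not yet exceed $\Delta$, then it is at least $\lambda_0$, and we continue with $\ell=2r\lceil\log\log\Delta\rceil$ applications of Lemma \ref{lem:step}. In either case, (\ref{eqn:stop}) gives $d\leq 4r(j+\ell)$. Finally, $j=O(r\log\log\Delta)$: use $j=O(r\log r)$ when $r\leq\log\Delta$, and $j\leq\log\Delta+2$ otherwise. Hence $d=O(r^2\log\log\Delta)$.
\end{proof}

It is shown in \cite{CJMM}, by a more involved random process, that for each $K\geq 1$ there is $c>0$ such that every graph with average degree $d$ and maximum degree at most $Kd$ has a $k$-regular subgraph for all $k\leq cd$. Combined with Theorem \ref{thm:almost}, this gives Theorem \ref{thm:JS} with $C=O(k^2)$ for all $k$ and all $\Delta\geq 3$. It would be interesting to have an equally short proof of that uniform bound.

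\end{document}
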